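\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=32truemm]{geometry}

\title[A short proof of the Inoue--Nakamura theorem]
{Ehrhart theory on periodic graphs: \\ a short proof of the Inoue--Nakamura theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
Inoue and Nakamura found conditions under which the cumulative growth sequence of a periodic graph is a quasi-polynomial from its first term and obeys a reciprocity law.
We give a short self-contained proof of their theorem by writing the sequence as the integral of a continuous periodic function over a dilated polytope.
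Quasi-polynomiality then comes from one induction on the dimension, and reciprocity from changing the sign of the dilation factor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \textit{$n$-dimensional periodic graph} $(\Gamma, L)$ consists of a directed graph $\Gamma$ and a free action of $L \simeq \Z^n$ on $\Gamma$ with finite quotient.
Given a vertex $x_0$, let $s_i$ and $b_i$ count the vertices at distance exactly $i$ and at most $i$ from $x_0$, respectively.
These numbers form the \textit{growth sequence} and the \textit{cumulative growth sequence}.
The former is the coordination sequence of crystallography.

In \cite{NSMN21}, Nakamura, Sakamoto, Mase and Nakagawa show that these sequences agree with quasi-polynomials $f_s$ and $f_b$ for large $i$, as conjectured in \cite{GKBS96}.
For many graphs more is true: $b_i = f_b(i)$ for every $i \ge 0$, and the \textit{reciprocity laws}
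\[
f_b(-i) = (-1)^n f_b(i-1), \qquad f_s(-i) = (-1)^{n+1} f_s(i) \tag{$\diamondsuit$}
\]
hold.
In \cite{CS97}, Conway and Sloane explain this for the contact graphs of certain lattices.
In \cite{IN}, Inoue and Nakamura treat general periodic graphs.
They place the vertices in $\R^n$ by a periodic realization $\Phi$, and compare the graph distance with the distance given by a rational polytope $P_\Gamma$.
Their main theorem is stated in terms of the largest errors $C_1$ and $C_2$ in the two directions (Definition \ref{defi:C}).

\begin{thm}[{\cite[Theorems 1.4 and 3.4]{IN}; see Theorem \ref{thm:main}}]\label{thm:intro}
For a strongly connected $n$-dimensional periodic graph $(\Gamma, L)$ with a vertex $x_0$ and a periodic realization $\Phi$, we have the following.
\begin{enumerate}
\item If $C_1 + C_2 < 1$, then $(b_i)_i$ is a quasi-polynomial on $i \ge 0$.
\item If $C_1, C_2 < \frac12$, and if $\Gamma$ is undirected or $\Phi$ is symmetric with respect to $x_0$, then $(\diamondsuit)$ holds.
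\end{enumerate}
\end{thm}

\noindent
The symmetry assumption in (2) belongs to the precise statement \cite[Theorem 3.4]{IN}, although the summary \cite[Theorem 1.4]{IN} leaves it out.
Example \ref{ex:sym} shows that (2) is false without it.

The proof in \cite{IN} counts each $L$-orbit of vertices separately, in both closed and open dilates of $P_\Gamma$.
This requires a version of Ehrhart theory with real translations and shifted dilation factors \cite[Theorem B.4]{IN}.
That version rests on triangulations, on the multivariate generating functions of simplicial cones, and on Stanley's reciprocity theorem for translated cones, which is quoted from \cite{BR}.
Much of this machinery serves to keep track of points on the boundary of a polytope.
However, the inequalities in Theorem \ref{thm:intro} are strict, so the dilates can be chosen with no vertex of $\Gamma$ near their boundaries.
This suggests a question.

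\begin{quest}\label{quest}
Can Theorem \ref{thm:intro} be proved without any theorem on lattice points in polytopes or cones?
\end{quest}

Our aim is to answer Question \ref{quest} affirmatively.
We replace each vertex by a small continuous bump of mass one, and let $\varphi$ be the sum of the bumps.
For $C_1 < \alpha < 1 - C_2$, no bump meets the boundary of $(i+\alpha)P_\Gamma$, and we obtain the exact formula
\[
b_i = I(i+\alpha), \qquad \text{where} \quad I(\lambda) := \lambda^n \int_{P_\Gamma} \varphi(\lambda x)\, dx .
\]
The function $I$ is defined for negative $\lambda$ as well.
Cutting $P_\Gamma$ into pyramids shows that $I$ is annihilated, on the whole real line, by a power of a difference operator (Theorem \ref{thm:int}).
This gives (1).
If $P_\Gamma = -P_\Gamma$ or $\varphi$ is even, then $I(-\lambda) = (-1)^n I(\lambda)$ is visible from the definition, and for $\alpha = \frac12$ this is (2).
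No triangulation, inclusion--exclusion or earlier reciprocity theorem is needed.
We use only calculus and elementary convexity.

The ingredients have predecessors.
The comparison of balls in $\Gamma$ with dilates of $P_\Gamma$, and the choice $\alpha = \frac12$, are taken from \cite{IN}.
In \cite{SW10}, Sam and Woods prove Ehrhart's theorem and its reciprocity law by an induction over pyramids, using oriented sums for negative dilations (see also \cite{Sam09}).
Our induction is a continuous form of theirs.
They need an Euler characteristic argument to handle the overlaps of the pyramids, which for integrals are null sets.
In \cite{BS07}, Beck and Sottile avoid overlaps by shifting a triangulated cone so that its walls miss the lattice.
In \cite{DLR}, Diaz, Le and Robins study Macdonald's solid-angle sums \cite{Mac71} for real dilations, by Gaussian smoothing, Poisson summation and a passage to the limit.
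Theorem \ref{thm:int} is an analogue of their periodicity result, and for trigonometric polynomials it also follows from their Stokes formula.
In our setting one fixed smoothing is already exact, so neither limits nor Fourier series occur.
For lattice-point counts in real dilates, see \cite{Lin11, CC26}.

Section \ref{section:pre} recalls the definitions.
In Section \ref{section:main}, we prove all of \cite[Theorem 3.4]{IN}, including the identities for the growth series.
Section \ref{section:eg} contains the example mentioned above, and Appendix \ref{section:int} contains the induction over pyramids.

\section{Notation and Preliminaries}\label{section:pre}

The notions in this section are those of \cite{IN}.

\subsection{Periodic graphs}
Graphs are directed, loops and multiple edges are allowed, and each edge has a weight in $\Z_{>0}$.
The weight $w(p)$ of a walk $p$ is the sum of the weights of its edges, and $d_\Gamma(x,y)$ is the least weight of a walk from $x$ to $y$.
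A graph is \textit{strongly connected} if $d_\Gamma$ is always finite.
It is \textit{undirected} if some involution of its edges reverses directions and preserves weights.
A \textit{cycle} is a closed walk of positive length whose edges have distinct targets.

\begin{defi}
Let $n \ge 1$.
An \textit{$n$-dimensional periodic graph} $(\Gamma, L)$ is a graph $\Gamma$ with an action of $L \simeq \Z^n$ by weight-preserving automorphisms, which is free and has finitely many orbits both on the vertex set $V_\Gamma$ and on the edge set.
We identify $L$ with $\Z^n \subset \R^n$.
A \textit{periodic realization} is a map $\Phi \colon V_\Gamma \to \R^n$ with $\Phi(u+y) = u + \Phi(y)$ for $u \in L$ and $y \in V_\Gamma$.
\end{defi}

In Sections \ref{section:pre} and \ref{section:main}, we fix a strongly connected $n$-dimensional periodic graph $(\Gamma, L)$, a vertex $x_0$ and a periodic realization $\Phi$.
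Only the differences $\Phi(y) - \Phi(x_0)$ matter, so we normalize $\Phi(x_0) = 0$.
Then $\Phi$ is \textit{symmetric with respect to $x_0$} if $\#\Phi^{-1}(x) = \#\Phi^{-1}(-x)$ for all $x \in \R^n$.

\subsection{Growth sequences}
Write $d(y) := d_\Gamma(x_0, y)$. For $i \in \Z_{\ge 0}$, put
\[
b_i := \#\{ y \in V_\Gamma \mid d(y) \le i \}, \qquad s_i := \#\{ y \in V_\Gamma \mid d(y) = i \}.
\]
Their generating functions are $G_b(t) := \sum_{i \ge 0} b_i t^i$ and $G_s(t) := \sum_{i \ge 0} s_i t^i = (1-t) G_b(t)$.

A function $f \colon \Z \to \R$ is a \textit{quasi-polynomial} if, for some $N \in \Z_{>0}$, it is a polynomial on each residue class modulo $N$.
A sequence is a \textit{quasi-polynomial on $i \ge 0$} if it agrees with such an $f$ for all $i \ge 0$.
For a function $f$ on $\Z$ or on $\R$, we set
\[
(\Delta_N f)(\lambda) := f(\lambda + N) - f(\lambda).
\]
On $\Z$, the equation $\Delta_N^{n+1} f = 0$ says exactly that $f$ is a polynomial of degree at most $n$ on each residue class modulo $N$.

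\subsection{Growth polytope}
Let $q$ be a cycle of the finite graph $\Gamma/L$.
Lift it to a walk in $\Gamma$, and let $\mu(q) \in L$ be the element that takes the first vertex of the lift to the last.
Equivalently, $\mu(q)$ is the sum of the vectors $\Phi(y') - \Phi(y)$ over any representatives $y \to y'$ of the edges of $q$.

\begin{defi}\label{defi:C}
The \textit{growth polytope} is the rational polytope
\[
P = P_\Gamma := \operatorname{conv} \bigl( \{ 0 \} \cup \{ \mu(q)/w(q) \mid \text{$q$ is a cycle of $\Gamma/L$} \} \bigr).
\]
We put $d_P(x) := \inf \{ \lambda \ge 0 \mid x \in \lambda P \}$ for $x \in \R^n$, and
\[
C_1 := \sup_{y \in V_\Gamma} \bigl( d_P(\Phi(y)) - d(y) \bigr), \qquad
C_2 := \sup_{y \in V_\Gamma} \bigl( d(y) - d_P(\Phi(y)) \bigr).
\]
Taking $y = x_0$ shows that $C_1, C_2 \ge 0$.
\end{defi}

We need two known facts, whose proofs we include for completeness.

\begin{lem}\label{lem:P}
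If $C_1 < \infty$, then $0 \in \operatorname{int}(P)$. If $\Gamma$ is undirected, then $P = -P$.
\end{lem}
\begin{proof}
If $C_1 < \infty$, then $d_P$ is finite on $\Z^n \subset \Phi(V_\Gamma)$.
So $P$ contains positive multiples of the standard basis vectors and of their negatives, and hence a neighborhood of $0$.
If $\Gamma$ is undirected, reversing representatives of the edges of a cycle $q$ gives a cycle $q'$ with $w(q') = w(q)$ and $\mu(q') = -\mu(q)$.
\end{proof}

When $0 \in \operatorname{int}(P)$, the polytope $P$ is cut out by finitely many inequalities $\ell_k \le 1$ with rational linear forms $\ell_k$, and $d_P = \max_k \ell_k$.
In particular, $d_P$ is subadditive, and $\lambda P = \{ x \mid d_P(x) \le \lambda \}$ for $\lambda > 0$.

\section{Ehrhart theory on periodic graphs via integration}\label{section:main}

In Subsection \ref{subsection:formula}, we express $b_i$ as an integral.
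In Subsection \ref{subsection:proof}, we combine this with Theorem \ref{thm:int} to prove the main theorem.

\subsection{Growth sequences as integrals}\label{subsection:formula}
Since $d$ takes integer values, the definitions of $C_1$ and $C_2$ give, for $y \in V_\Gamma$ and $i \in \Z_{\ge 0}$,
\[
\begin{aligned}
d(y) \le i \ &\Longrightarrow \ d_P(\Phi(y)) \le i + C_1, \\
d(y) > i \ &\Longrightarrow \ d_P(\Phi(y)) \ge i + 1 - C_2.
\end{aligned} \tag{$\spadesuit$}
\]
If $C_1 + C_2 < 1$, the gap between the two bounds leaves room to thicken the vertices.

\begin{lem}\label{lem:smooth}
Suppose $C_1 < \alpha < 1 - C_2$.
Then there is a continuous $\Z^n$-periodic function $\varphi \colon \R^n \to \R$ such that
\[
b_i = I(i + \alpha) \quad \text{for all $i \in \Z_{\ge 0}$}, \qquad \text{where} \quad
I(\lambda) := \lambda^n \int_P \varphi(\lambda x)\, dx \quad (\lambda \in \R).
\]
If $\Phi$ is symmetric with respect to $x_0$, then $\varphi$ can be taken to be even.
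\end{lem}
\begin{proof}
Choose $\varepsilon > 0$ with $C_1 + \varepsilon < \alpha < 1 - C_2 - \varepsilon$.
By Lemma \ref{lem:P}, $U := \varepsilon P \cap (-\varepsilon P)$ is a compact neighborhood of $0$.
Take an even continuous function $\rho$ supported in $U$ with $\int \rho = 1$, and set
\[
\varphi(x) := \sum_{y \in V_\Gamma} \rho(x - \Phi(y)).
\]
The sum is locally finite because $V_\Gamma/L$ is finite.
So $\varphi$ is continuous and $\Z^n$-periodic, and it is even if $\Phi$ is symmetric.

For $z \in U$, subadditivity gives $|d_P(\Phi(y) + z) - d_P(\Phi(y))| \le \varepsilon$.
By $(\spadesuit)$, the set $\Phi(y) + U$ therefore lies in $(i+\alpha)P$ if $d(y) \le i$, and is disjoint from $(i+\alpha)P$ otherwise.
Since $i + \alpha > 0$, we get
\[
b_i = \int_{(i+\alpha)P} \varphi(x)\, dx = I(i+\alpha). \qedhere
\]
\end{proof}

\subsection{Quasi-polynomiality and reciprocity}\label{subsection:proof}

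\begin{defi}[{\cite[Definition 3.1]{IN}}]
The triple $(\Gamma, \Phi, x_0)$ is \textit{$\alpha$-Ehrhart} if the conditions $d(y) \le i$ and $d_P(\Phi(y)) \le i + \alpha$ are equivalent for all $y \in V_\Gamma$ and $i \in \Z_{\ge 0}$.
\end{defi}

\begin{thm}[{\cite[Theorem 3.4]{IN}}]\label{thm:main}
In the setting of Section \ref{section:pre}, we have the following.
\begin{enumerate}
\item
If $(\Gamma, \Phi, x_0)$ is $\alpha$-Ehrhart for some $\alpha \in [0,1)$, then $(b_i)_i$ is a quasi-polynomial on $i \ge 0$.

\item
If $C_1 + C_2 < 1$, then $(\Gamma, \Phi, x_0)$ is $\alpha$-Ehrhart for every $\alpha \in [C_1, 1 - C_2)$, and $(b_i)_i$ is a quasi-polynomial on $i \ge 0$.

\item
Assume that $C_1, C_2 < \frac12$, and that $\Gamma$ is undirected or $\Phi$ is symmetric with respect to $x_0$.
Then the quasi-polynomials $f_b$ and $f_s$ of $(b_i)_i$ and $(s_i)_i$ satisfy $(\diamondsuit)$ for all $i \in \Z$.
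Moreover, as rational functions,
\[
G_b(1/t) = (-1)^{n+1} t\, G_b(t), \qquad G_s(1/t) = (-1)^n G_s(t).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Fix $N \in \Z_{>0}$ such that the vertices of $NP$ lie in $\Z^n$.

We begin with (2).
The first claim is immediate from $(\spadesuit)$.
For the second, choose $\alpha \in (C_1, 1 - C_2)$, take $I$ from Lemma \ref{lem:smooth}, and define
\[
f_b(i) := I(i + \alpha) \qquad (i \in \Z).
\]
Then $b_i = f_b(i)$ for $i \ge 0$.
Theorem \ref{thm:int} gives $\Delta_N^{n+1} f_b = 0$, so $f_b$ is a quasi-polynomial.

Next, we reduce (1) to (2).
Applying the $\alpha$-Ehrhart condition with $i = d(y)$ and $i = d(y) - 1$ gives
\[
-\alpha \le d(y) - d_P(\Phi(y)) < 1 - \alpha
\]
for $y \ne x_0$, and this is trivial for $y = x_0$.
Thus $C_1 \le \alpha$, and so $d_P = \max_k \ell_k$ as explained after Lemma \ref{lem:P}.
Each rational form $\ell_k$ takes finitely many values modulo $\Z$ on $\Phi(V_\Gamma)$, which is a finite union of cosets of $\Z^n$.
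Hence the bounded quantity $d(y) - d_P(\Phi(y))$ takes finitely many values.
Its supremum is therefore attained, and $C_2 < 1 - \alpha \le 1 - C_1$.

For (3), we take $\alpha = \frac12$ in the definition of $f_b$.
By Lemmas \ref{lem:P} and \ref{lem:smooth}, $P = -P$ or $\varphi$ is even.
In both cases $\int_P \varphi(-\lambda x)\, dx = \int_P \varphi(\lambda x)\, dx$, so $I(-\lambda) = (-1)^n I(\lambda)$.
Therefore
\[
f_b(-i) = I\bigl( -i + \tfrac12 \bigr) = (-1)^n I\bigl( i - \tfrac12 \bigr) = (-1)^n f_b(i-1).
\]
Since $s_i = b_i - b_{i-1}$ for $i \ge 1$, we have $f_s(i) = f_b(i) - f_b(i-1)$, and hence
\[
f_s(-i) = (-1)^n \bigl( f_b(i-1) - f_b(i) \bigr) = (-1)^{n+1} f_s(i).
\]
This proves $(\diamondsuit)$.

It remains to restate $(\diamondsuit)$ for the series, in the standard way.
The equation $\Delta_N^{n+1} f_b = 0$ says that $D(t) := (1 - t^N)^{n+1}$ annihilates the formal series $\sum_{i \in \Z} f_b(i) t^i$.
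Together with $(\diamondsuit)$, this gives
\[
D(t) \sum_{i \ge 0} b_i t^i = - D(t) \sum_{i < 0} f_b(i) t^i = (-1)^{n+1} D(t)\, t^{-1} \sum_{i \ge 0} b_i t^{-i}.
\]
The exponents are non-negative on the left and bounded above on the right, so both sides are the same polynomial.
Dividing it by $D(t)$, we find $G_b(t) = (-1)^{n+1} t^{-1} G_b(1/t)$ as rational functions.
The identity for $G_s(t) = (1-t) G_b(t)$ follows.
\end{proof}

\section{An example}\label{section:eg}

In this section, we check that the symmetry assumption cannot be removed from Theorem \ref{thm:main}(3), even when all weights are one.

\begin{ex}\label{ex:sym}
Let $L = \Z$ act on $V_\Gamma = \Z \cup (\frac13 + \Z)$ by translation, let $\Phi$ be the inclusion into $\R$, and let $x_0 = 0$.
For each $k \in \Z$, take four edges of weight one:
\[
k \to k-1, \qquad k \to k + \tfrac13, \qquad k+1 \to k + \tfrac13, \qquad k + \tfrac13 \to k+1.
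\]
This graph is strongly connected.
Between consecutive visits to $\Z$, a walk moves by $-1$ in one step, or by $0$ or $1$ in two steps.
Hence $P = [-1, \frac12]$, $d_P(x) = \max\{ -x, 2x \}$, and $d(k) = d_P(k)$ for $k \in \Z$.
The vertex $k + \frac13$ is entered only from $k$ and $k+1$, so
\[
d\bigl( k + \tfrac13 \bigr) = 1 + \min\{ d_P(k), d_P(k+1) \} = d_P\bigl( k + \tfrac13 \bigr) + \tfrac13 .
\]
Thus $C_1 = 0$ and $C_2 = \frac13$.
At each distance $i \ge 1$ there are one positive and two negative vertices, so $f_b(i) = 3i + 1$.
Now $f_b(-1) = -2$, whereas $(\diamondsuit)$ would require $f_b(-1) = -f_b(0) = -1$.
\end{ex}

\appendix

\section{Integrals of periodic functions over polytopes}\label{section:int}

Here we prove the recurrence used in Theorem \ref{thm:main}. The argument is independent of the previous sections.

\begin{defi}
For a polytope $Q \subset \R^n$ of dimension $m$ and a continuous function $\varphi \colon \R^n \to \R$, we put
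\[
I_{Q, \varphi}(\lambda) := \lambda^m \int_Q \varphi(\lambda x)\, dx \qquad (\lambda \in \R),
\]
where $dx$ is the $m$-dimensional Euclidean measure.
For a point $Q = \{ v \}$, this means $I_{Q, \varphi}(\lambda) = \varphi(\lambda v)$.
\end{defi}

\begin{thm}\label{thm:int}
Suppose that $\varphi$ is $\Z^n$-periodic, and that the vertices of $NQ$ lie in $\Z^n$, where $N \in \Z_{>0}$.
Then $\Delta_N^{m+1} I_{Q, \varphi} = 0$ on all of $\R$.
\end{thm}

\begin{proof}
We use induction on $m$, for all $\varphi$ at once.
Fix a vertex $v$ of $Q$, and note that $Nv$ is a period of $\varphi$.
This settles the case $m = 0$.

Let $m \ge 1$, and let $\sigma$ run over the facets of $Q$ that do not contain $v$.
The pyramids $\operatorname{conv}(\{ v \} \cup \sigma)$ cover $Q$ and overlap in null sets.
We parametrize each of them by $(r, x) \mapsto (1-r)v + rx$ on $[0,1] \times \sigma$.
The Jacobian is $h_\sigma r^{m-1}$, where $h_\sigma$ is the height of the pyramid.
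Substituting $u = \lambda r$, we get
\begin{align*}
I_{Q, \varphi}(\lambda)
&= \sum_\sigma h_\sigma \int_0^1 \lambda^m r^{m-1} \int_\sigma \varphi\bigl( \lambda(1-r)v + \lambda r x \bigr)\, dx\, dr \\
&= \sum_\sigma h_\sigma \int_0^\lambda u^{m-1} \int_\sigma \varphi\bigl( (\lambda - u)v + ux \bigr)\, dx\, du .
\end{align*}
With $\int_0^\lambda$ read as an oriented integral, this holds for every real $\lambda$.

Replacing $\lambda$ by $\lambda + N$ does not change the last integrand, because $Nv$ is a period of $\varphi$.
So $\Delta_N I_{Q, \varphi}(\lambda)$ is given by the same expression with $\int_\lambda^{\lambda + N}$ in place of $\int_0^\lambda$.
Writing $u = \lambda + a$ and $\varphi_a(x) := \varphi(x - av)$, we obtain
\[
\Delta_N I_{Q, \varphi}(\lambda) = \sum_\sigma h_\sigma \int_0^N I_{\sigma, \varphi_a}(\lambda + a)\, da .
\]
Each $\varphi_a$ is continuous and $\Z^n$-periodic, and the vertices of $\sigma$ are vertices of $Q$.
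Hence $\Delta_N^m I_{\sigma, \varphi_a} = 0$ by induction.
The operator $\Delta_N^m$ is a finite linear combination of shifts of $\lambda$, so it passes under the integral sign, and $\Delta_N^{m+1} I_{Q, \varphi} = 0$.
\end{proof}

\end{document}
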